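\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\TLR}{\mathbf{TLR}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\Sub}{Sub}

\title{A Simpler Completeness Proof\\ for the Topological Logic of Path-Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

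\begin{abstract}
Gagarin and Fern\'andez-Duque recently axiomatized the modal logic of the Cantor derivative and path-reachability over $T_1$ spaces. They showed that their system is complete for metric spaces, has the finite model property in a neighborhood-like semantics, and is decidable. We give a simpler, self-contained proof of this theorem. One induction on the size of a set of types turns a consistent reachability statement directly into a labeling of the unit interval. One local condition expresses that a labeling is correct, both on the interval and on the final metric space. No canonical model or filtration is used, and the finite model property comes as a by-product.
\end{abstract}

\section{Introduction}

Modal formulas can be read as descriptions of subsets of a topological space. McKinsey and Tarski~\cite{MT44} proposed two such readings: $\Diamond$ is closure in the \emph{c-semantics}, and it is the Cantor derivative in the finer \emph{d-semantics}. The resulting logics are well understood. For instance, $\mathbf{S4}$ is the c-logic of all spaces and $\mathbf{K4}$ is the d-logic of $T_1$ spaces (see~\cite{BB07}).

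To speak about paths, one adds the binary modality $\gamma$ of~\cite{BCGGLM22}. The formula $\gamma(\phi,\psi)$ says that one can travel to a $\psi$-point with $\phi$ holding at all times strictly between departure and arrival. Its logics over polyhedra and over Alexandroff spaces were axiomatized in~\cite{BBCFG24}. Gagarin and Fern\'andez-Duque~\cite{GF26} then combined $\gamma$ with the d-semantics. They proved that a calculus $\TLR$ is sound and complete for $T_1$ spaces, for metric spaces, and for certain finite \emph{suitable frames} of exponentially bounded size, and hence is decidable. The c-semantical fragment has since been used in~\cite{BBCFG26}. Gagarin's thesis~\cite{Gag26}, of which we have seen only the abstract, adds the universal modality and establishes EXPTIME-completeness. Our point of comparison is the proof in~\cite{GF26}.

That proof builds a canonical neighborhood-like model, filtrates it, and closes the filtration under concatenation, checking the frame conditions before and after the closure. It then orders the triples of a suitable frame by a five-clause relation, shows that each triple decomposes in one of five ways, and realizes each decomposition by a labeled interval. Finally, it assembles the intervals into a tree and examines the paths in the tree in five cases.

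In this paper, we prove the same theorem (Theorem~\ref{T:main}) with much less machinery, using two observations. First, suppose it is consistent that a type $x$ reaches a type $y$ through a set of types $S$. Either the problem reduces to proper subsets of $S$, or each element of $S\cup\{x,y\}$ consistently reaches \emph{every} element of $S$. This permits a plain induction on $|S|$, which takes the place of the canonical model, the filtration, its closure, and the ordering of triples. Second, correctness of a labeling can be made a \emph{local} condition. Gluing labeled intervals then needs almost no verification, both modalities are handled in the tree by looking at one small ball, and the passage from local to global is a single connectedness argument.

Several ingredients are borrowed. From~\cite{GF26} we take the calculus, the suitable frames, the way each axiom expresses a property of paths, and three geometric constructions: filling the gaps of the Cantor set, concatenating infinitely many paths, and forming a tree of finite sequences. The first of these is akin to the shuffles of temporal logic over the reals (cf.~\cite{Reynolds}). Working with consistent conjunctions of subformulas follows Kozen and Parikh~\cite{KP81}, and giving each branch of a tree its own coordinate follows Aldous~\cite{Aldous}. No result of these papers is assumed.

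Section~\ref{S:axioms} establishes soundness. Completeness is proved in Sections~\ref{S:types}--\ref{S:tree}, and Section~\ref{S:c} recovers the c-semantical version.

\section{Preliminaries}

We begin by fixing notation. If $R$ is a transitive relation on $X$, put $R(x):=\{y: xRy\}$ and $\hR(x):=\{x\}\cup R(x)$. An \emph{upset} is a set $U\subseteq X$ with $R(x)\subseteq U$ for all $x\in U$. The upsets form a topology on $X$.

\textbf{Paths.}
A \emph{path} in a space $X$ is a continuous map $[0,1]\to X$. For any map $\pi:[0,1]\to X$, put $\pi^\circ:=\pi[(0,1)]$. For $t,u\in[0,1]$, in either order, the \emph{restriction} $\pi\restriction[t,u]$ is the map $s\mapsto\pi(t+s(u-t))$ on $[0,1]$. Similarly, $(t,u)$ denotes the open interval between $t$ and $u$, whichever is larger.

\textbf{Triples.}
A \emph{triple} over $X$ has the form $\tr{x,S,y}$ with $x,y\in X$ and $S\subseteq X$. A map $\pi:[0,1]\to X$ \emph{matches} it if $\pi(0)=x$, $\pi^\circ\subseteq S$, and $\pi(1)=y$. A set of triples is \emph{monotone} if it is closed under enlarging the middle component.

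\textbf{Language.}
Formulas of $\Lang$ are generated from countably many variables and $\bot$ by $\to$, $\Box$, and the binary connective $\gamma$. We write $\Sub\phi$ for the set of subformulas of $\phi$. Besides the usual Boolean abbreviations, we use $\boxdot\phi:=\phi\wedge\Box\phi$ and $\hg(\phi,\psi):=\phi\wedge\gamma(\phi,\phi\wedge\psi)$.

\textbf{Semantics.}
Formulas are evaluated in two kinds of structures. Each comes with a set of points $X$ and a monotone set of triples $P$. A valuation assigns to each variable $p$ a set $\val{p}\subseteq X$, Boolean connectives are classical, and
\[
x\in\val{\gamma(\phi,\psi)}\quad\text{iff}\quad \tr{x,\val{\phi},y}\in P\text{ for some }y\in\val{\psi}.
\]
\begin{itemize}
\item In a \emph{topological space} $X$, the set $P$ consists of the triples matched by paths, and $x\in\val{\Box\phi}$ iff $U\setminus\{x\}\subseteq\val{\phi}$ for some open $U\ni x$.
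\item In a \emph{flanked Kripke frame} $\tr{X,R,P}$, the relation $R$ is transitive, $P$ is any monotone set of triples, and $x\in\val{\Box\phi}$ iff $R(x)\subseteq\val{\phi}$. We give such a frame its upset topology.
\end{itemize}
In both cases $\val{\boxdot\phi}$ is the interior of $\val{\phi}$. A formula is \emph{valid} in a structure if it holds at all points under all valuations.

\section{Axiomatization}\label{S:axioms}

In this section, we recall the calculus and the finite frames of~\cite{GF26}, and we prove soundness for spaces and for frames at the same time.

\begin{definition}
The calculus $\TLR$ extends $\mathbf{K4}$ by the following schemata and rule:
\begin{itemize}
\item[(A0)] $\gamma(\phi,\psi_1\vee\psi_2)\to\gamma(\phi,\psi_1)\vee\gamma(\phi,\psi_2)$;
\item[(A1)] $\gamma(\phi,\phi\wedge\gamma(\phi,\psi))\to\gamma(\phi,\psi)$;
\item[(A2)] $\phi\to\gamma(\phi,\phi)$;
\item[(A3)] $\neg\gamma(\bot,\top)$;
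\item[(A4)] $\gamma(\phi,\neg\gamma(\phi,\psi))\to\neg\psi$;
\item[(A5)] $\gamma(\phi,\psi)\to\gamma(\phi\wedge\gamma(\phi,\psi),\psi)$;
\item[(A6)] $\boxdot\psi\wedge\gamma(\phi,\chi)\to\gamma(\phi\wedge\boxdot\psi,(\phi\wedge\neg{\boxdot\psi})\vee\chi)$;
\item[(A7)] $\hg\big(\chi\wedge(\boxdot\phi_1\vee\boxdot\phi_2)\wedge(\hg(\chi\wedge\boxdot\phi_1,\psi)\vee\hg(\chi\wedge\boxdot\phi_2,\psi)\to\psi),\psi\big)\to\psi$;
\item[(A8)] $\gamma(\phi\wedge\Box\neg\phi,\top)\to\phi$;
\item[(Mon)] from $\phi\to\phi'$ and $\psi\to\psi'$ infer $\gamma(\phi,\psi)\to\gamma(\phi',\psi')$.
\end{itemize}
\end{definition}

\begin{definition}
For a monotone set $P$ of triples over a space $X$, consider the conditions
\begin{itemize}
\item[(F1)] $\tr{x,S,z},\tr{z,S,y}\in P$ and $z\in S$ imply $\tr{x,S,y}\in P$;
\item[(F2)] $P$ contains every triple $\tr{x,\{x\},x}$;
\end{itemize}
and, whenever $\tr{x,S,y}\in P$,
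\begin{itemize}
\item[(F3)] $S\neq\varnothing$;
\item[(F4)] $\tr{y,S,x}\in P$;
\item[(F5)] every $z\in S$ satisfies $\tr{x,S\setminus\{z\},y}\in P$ or $\tr{z,S,y}\in P$;
\item[(F6)] if $U\ni x$ is open, then $\tr{x,S\cap U,w}\in P$ for some $w\in(S\setminus U)\cup\{y\}$;
\item[(F7)] if $x,y\in S\subseteq U_1\cup U_2$ with $U_1,U_2$ open, then there are points $x=x_0,\dotsc,x_k=y$, $k\geq0$, such that for each $i<k$ some $V\in\{S\cap U_1,S\cap U_2\}$ contains $x_i,x_{i+1}$ and satisfies $\tr{x_i,V,x_{i+1}}\in P$.
\end{itemize}
A \emph{suitable frame} is a finite flanked Kripke frame that satisfies (F1)--(F7) and
\begin{itemize}
\item[(F8)] $\tr{x,\{y\},y}\in P$ implies $x=y$ or $yRy$.
\end{itemize}
\end{definition}

By monotonicity, (F5) follows from
\begin{itemize}
\item[(F5$'$)] $\tr{x,S,y}\in P$ implies $\tr{x,\{z\in S:\tr{z,S,y}\in P\},y}\in P$.
\end{itemize}
The converse holds for finite $X$: apply (F5) to a minimal $S'\subseteq S$ with $\tr{x,S',y}\in P$.

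\begin{lemma}\label{L:families}
Let $\Pi$ be a family of paths in a space that contains the constant paths and is closed under restrictions. The triples matched by members of $\Pi$ form a monotone set satisfying (F2)--(F7) and (F5$'$).
\end{lemma}
\begin{proof}
Monotonicity, (F2), and (F3) are clear. Let $\pi\in\Pi$ match $\tr{x,S,y}$. For (F4) use $\pi\restriction[1,0]$, and for (F5$'$) use the paths $\pi\restriction[t,1]$ with $0<t<1$. For (F6), take $w:=y$ if $\pi^\circ\subseteq U$. Otherwise, the least $t$ with $\pi(t)\notin U$ lies in $(0,1)$, and we use $\pi\restriction[0,t]$. For (F7), Lebesgue's number lemma gives $k$ such that $\pi$ maps each interval $[\frac ik,\frac{i+1}k]$ into $U_1$ or into $U_2$; put $x_i:=\pi(\frac ik)$.
\end{proof}

\begin{proposition}\label{P:sound}
All theorems of $\TLR$ are valid in $T_1$ spaces and in suitable frames. Axioms (A0)--(A7) and rule (Mon) are sound for arbitrary spaces.
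\end{proposition}
\begin{proof}
Consider a space or a suitable frame. Its set $P$ satisfies (F1)--(F7) and (F5$'$); for a space, use concatenation of paths and Lemma~\ref{L:families}. Now (A0) and (Mon) hold by the clause for $\gamma$ and monotonicity. Axioms (A1)--(A6) are direct translations of (F1)--(F4), (F5$'$), and (F6), with $S:=\val{\phi}$ and $U:=\val{\boxdot\psi}$.

For (A7), let $S$ be the truth set of the first argument of the outer $\hg$, and put $U_j:=\val{\boxdot\phi_j}$. If $x$ satisfies the antecedent, then $x\in S$ and $\tr{x,S,y}\in P$ for some $y\in S\cap\val{\psi}$. Take $x_0,\dotsc,x_k$ as in (F7). If $x_{i+1}$ satisfies $\psi$, then $x_i$ satisfies $\hg(\chi\wedge\boxdot\phi_j,\psi)$ for some $j$, and so satisfies $\psi$ because $x_i\in S$. Hence $x\in\val{\psi}$.

The logic $\mathbf{K4}$ is sound for transitive frames. It is also sound for $T_1$ spaces, since punctured open sets are open there.

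For (A8), put $D:=\val{\phi\wedge\Box\neg\phi}$ and let $\tr{x,D,y}\in P$; we show that $x\in D$. In a $T_1$ space, take a matching path $\pi$. The set $D$ is discrete, so its connected subset $\pi^\circ$ is a singleton. This singleton is closed, hence contains $x$. In a suitable frame, (F4), (F5$'$), and (F3) give $z\in D$ with $\tr{z,D,x}\in P$. As $R(z)\cap D=\varnothing$, applying (F6) to $\hR(z)$ gives $\tr{z,\{z\},w}\in P$ for some $w\in(D\setminus\{z\})\cup\{x\}$. Since $z$ is irreflexive, (F4) and (F8) force $w=z$. Therefore $x=z\in D$.
\end{proof}

\section{Types}\label{S:types}

In this section, we restate the axioms as facts about finitely many types. Fix a formula $\phi_0$ and put $\Sigma:=\Sub\phi_0$. Derivability and consistency refer to $\TLR$.

A \emph{type} is a set $x\subseteq\Sigma$ such that the conjunction of $x\cup\{\neg\psi:\psi\in\Sigma\setminus x\}$ is consistent. From now on, $X$ is the set of types, and $X_\psi:=\{x\in X:\psi\in x\}$. Inside a formula, a type stands for the above conjunction and a set of types for the disjunction of its members. By propositional logic, Boolean operations on subsets of $X$ agree with the connectives, $\vdash\psi\leftrightarrow X_\psi$ for $\psi\in\Sigma$, and for every formula $\xi$,
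\begin{equation}\label{E:types}
\vdash\xi\to S\quad\text{iff}\quad S\text{ contains every type consistent with }\xi.
\end{equation}
We use (Mon) without mention.

\begin{definition}
Let $x,y\in X$ and $S\subseteq X$.
\begin{itemize}
\item Put $xRy$ iff $\psi,\Box\psi\in y$ for all $\Box\psi\in x$. This relation is transitive.
\item Put $x\sim_Sy$ iff $x\wedge\gamma(S,y)$ is consistent.
\item For $\theta=\gamma(\alpha,\beta)\in\Sigma$, put $\theta^+:=X_\beta\cup(X_\alpha\cap X_\theta)$. The triple $\tr{x,S,y}$ is \emph{coherent} if, for every such $\theta$ with $S\subseteq X_\alpha$,
\[
y\in\theta^+\text{ implies }\theta\in x,\qquad\text{and}\qquad x\in\theta^+\text{ implies }\theta\in y.
\]
\end{itemize}
\end{definition}

Informally, a triple is coherent if a path with these types at its ends and in its interior would contradict no formula $\neg\gamma(\alpha,\beta)$ recorded in the types.

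\begin{lemma}\label{L:box}
We have $\vdash x\to\Box R(x)$ for every type $x$. Consequently, $\vdash U\leftrightarrow\boxdot U$ for every upset $U$, and for $\Box\psi\in\Sigma$ we have $\Box\psi\in x$ iff $R(x)\subseteq X_\psi$.
\end{lemma}
\begin{proof}
Let $\xi$ be the conjunction of all $\psi\wedge\Box\psi$ with $\Box\psi\in x$. Then $\vdash x\to\Box\xi$ in $\mathbf{K4}$, and $\vdash\xi\to R(x)$ by~\eqref{E:types}. This proves the first claim, and the second follows. If $R(x)\subseteq X_\psi$, then $\vdash x\to\Box\psi$, so $\Box\psi\in x$. The converse holds by the definition of $R$.
\end{proof}

In the next lemma, item (B$i$) comes from axiom (A$i$).

\begin{lemma}\label{L:axioms}
Let $x,y\in X$ and $S,B\subseteq X$. Then:
\begin{itemize}
\item[(B0)] if $x\wedge\gamma(S,B)$ is consistent, then $x\sim_Sw$ for some $w\in B$;
\item[(B1)] if $x\sim_Sy$, then $\tr{x,S,y}$ is coherent;
\item[(B2)] $x\sim_{\{x\}}x$.
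\end{itemize}
Moreover, if $x\sim_Sy$, then:
\begin{itemize}
\item[(B3)] $S\neq\varnothing$;
\item[(B4)] $y\sim_Sx$;
\item[(B5)] $x\sim_{S'}y$, where $S':=\{z\in S:z\sim_Sy\}$;
\item[(B6)] for every upset $U\ni x$, there is $w\in(S\setminus U)\cup\{y\}$ with $x\sim_{S\cap U}w$;
\item[(B7)] if $x\in S$ and $y\in K\subseteq S\subseteq U_1\cup U_2$ for upsets $U_1,U_2$, and if $z\sim_{S\cap U_j}w$ implies $z\in K$ whenever $j\in\{1,2\}$, $z\in S$, and $w\in K$, then $x\in K$;
\item[(B8)] if $S=\{y\}$, then $x=y$ or $yRy$.
\end{itemize}
\end{lemma}
\begin{proof}
Items (B2) and (B3) are immediate from (A2) and (A3).

(B0): By (A4) with $\psi:=\top$, we have $\vdash\neg\gamma(S,\bot)$. So $B\neq\varnothing$, and (A0) applies.

(B4): Otherwise $\vdash y\to\neg\gamma(S,x)$, whence $\vdash\gamma(S,y)\to\neg x$ by (A4).

(B1): Let $\theta=\gamma(\alpha,\beta)\in\Sigma$, $S\subseteq X_\alpha$, and $y\in\theta^+$. Then $\vdash\gamma(S,y)\to\gamma(\alpha,\beta\vee(\alpha\wedge\theta))$, so $\vdash\gamma(S,y)\to\theta$ by (A0) and (A1). Hence $\theta\in x$. The other implication follows by (B4).

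(B5): By~\eqref{E:types}, $\vdash S\wedge\gamma(S,y)\to S'$. Apply (A5).

(B6): By Lemma~\ref{L:box} and (A6), $\vdash U\wedge\gamma(S,y)\to\gamma(S\cap U,(S\setminus U)\cup\{y\})$. Apply (B0).

(B7): The assumption on $K$, with (B0) and~\eqref{E:types}, gives $\vdash\hg(S\cap U_j,K)\to K$ for $j=1,2$. So, by Lemma~\ref{L:box}, the instance of (A7) with $\chi:=S$, $\phi_j:=U_j$, and $\psi:=K$ reduces to $\vdash\hg(S,K)\to K$. Since $x$ is consistent with $\hg(S,K)$, we get $x\in K$.

(B8): If $y\notin R(y)$, then $\vdash y\to\Box\neg y$ by Lemma~\ref{L:box}. Now (A8) gives $\vdash\gamma(y,y)\to y$, so $x=y$.
\end{proof}

\begin{lemma}\label{L:coherent}
The coherent triples form a monotone set satisfying (F1), (F2), and (F4).
\end{lemma}
\begin{proof}
Monotonicity and (F4) are built into the definition, and (F2) follows from (B2) and (B1). For (F1), note that if $z\in S\subseteq X_\alpha$ and $z$ contains $\theta=\gamma(\alpha,\beta)$, then $z\in\theta^+$.
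\end{proof}

\section{Good Labelings}\label{S:good}

In this section, we introduce a local correctness condition for labelings of a space by types. We then realize every instance of $\sim_S$ by a labeled interval (Lemma~\ref{L:key}) and deduce the finite model property.

\begin{definition}
Let $Y$ be a metric space and $f:Y\to X$. For distinct $a,b\in Y$, we say that $a$ \emph{sees} $b$ (under $f$) if $f(a)\,R\,f(b)$ and the triple $\tr{f(a),f[\delta^\circ],f(b)}$ is coherent for every path $\delta$ in $Y$ from $a$ to $b$. The map $f$ is \emph{good} if each point has a neighborhood in which it sees all other points. A \emph{good path} is a good map $[0,1]\to X$.
\end{definition}

Good maps are continuous for the upset topology. If $Y\subseteq\mathbb{R}$, then every path from $t$ to $u$ covers $(t,u)$. In this case, by monotonicity, $t$ sees $u$ iff $f(t)\,R\,f(u)$ and either $(t,u)\not\subseteq Y$ or $\tr{f(t),f[(t,u)],f(u)}$ is coherent. Thus goodness on an interval is tested at each point and on each side separately. In particular, good paths are closed under concatenation and under restrictions $\pi\restriction[t,u]$ with $t\neq u$, including reversal. The constant path at $z$ is good whenever $zRz$.

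\begin{lemma}\label{L:global}
If $f:Y\to X$ is good, then $\tr{f(\delta(0)),f[\delta^\circ],f(\delta(1))}$ is coherent for every path $\delta$ in $Y$.
\end{lemma}
\begin{proof}
Put $g:=f\circ\delta$ and $S:=g^\circ$, and write $t\approx u$ if $\tr{g(t),S,g(u)}$ is coherent. For each $t\in[0,1]$, we have $t\approx u$ for all $u\in(0,1)$ close enough to $t$. Indeed, either $\delta(t)$ sees $\delta(u)$, and we use the path $\delta\restriction[t,u]$, or $\delta(t)=\delta(u)$, and we use (F2). By Lemma~\ref{L:coherent}, $\approx$ is an equivalence relation on $(0,1)$. Its classes are open, so there is only one. Both $0$ and $1$ are related to points of this class, whence $0\approx1$ by (F1) and (F4).
\end{proof}

\begin{definition}
Let $L$ be the set of triples over $X$ that are matched by a good path or by a constant map. Types $x$ and $y$ are \emph{$S$-linked} if $\tr{x,S,y}\in L$.
\end{definition}

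By the closure properties above, $L$ is monotone and satisfies (F1), (F2), and (F4).

\begin{lemma}\label{L:key}
If $x\sim_Sy$, then $x$ and $y$ are $S$-linked.
\end{lemma}
\begin{proof}
We use induction on $|S|$, and say \emph{linked} for $S$-linked. By the induction hypothesis and monotonicity, $v$ and $w$ are linked whenever $v\sim_{S'}w$ for some $S'\subsetneq S$.

Call $v\in X$ a \emph{hub} if $z\sim_Sv$ for all $z\in S$. By (B5) and (B4), if $v\sim_Sw$ and one of $v,w$ is not a hub, then $v$ and $w$ are linked. So we may assume that $x$ and $y$ are hubs, that is, $x\sim_Sz\sim_Sy$ for all $z\in S$. If some $z\in S$ is not a hub, then it is linked to both $x$ and $y$, and we are done. So we may also assume that \emph{all elements of $S$ are hubs}. As $S\neq\varnothing$ by (B3), it suffices to link every hub to every element of $S$.

By (B1), any map $\pi:[0,1]\to X$ satisfies the following for $t\neq u$:
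\begin{equation}\label{E:hub}
\text{if $\pi(t)$ is a hub, $\pi(u)\in S$, and $\pi[(t,u)]=S\subseteq R(\pi(t))$, then $t$ sees $u$.}
\end{equation}

\medskip\noindent\textbf{Step 1: any two elements of $S$ are linked.}
Choose $c\in S$ minimal for the preorder $\hR$, and consider the upsets
\[
U_1:=\hR(c),\qquad U_2:=\{z\in X:c\notin\hR(z)\}.
\]
They cover $S$ by minimality, and $c\notin U_2$.

Suppose $S\not\subseteq U_1$, so that both sets $S\cap U_j$ are proper subsets of $S$. By the induction hypothesis, the set $K$ of elements of $S$ linked to $c$ has the closure property required in (B7). As $c\in K$ and $z\sim_Sc$ for all $z\in S$, we get $K=S$, as needed.

Now suppose $S\subseteq U_1$, and put $C:=S\setminus U_2$. Every $z\in S\cap U_2$ is linked to an element of $C$: apply (B6) to $z\sim_Sc$ and $U_2$, and then the induction hypothesis. It remains to link two distinct types $c_0,c_1\in C$. Each $z\in C$ has $S\subseteq\hR(z)$. Since $C$ has at least two elements, transitivity gives $zRz$, so in fact $S\subseteq R(z)$.

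For each $z\in S$ there is a good path $\rho_z$ that visits $z$, takes values in $S$, and has both ends in $C$. If $z\in C$, take the constant path. Otherwise, follow a good path from $C$ to $z$ and then retrace it. Write $S=\{z_0,\dotsc,z_{k-1}\}$. A \emph{gap of level $n$} is the closure of an interval removed at the $n$th stage of the construction of the Cantor set. Gaps are pairwise disjoint and contain neither $0$ nor $1$. Let $\pi$ be a rescaled copy of $\rho_{z_{n\bmod k}}$ on each gap of level $n$, put $\pi(1):=c_1$, and put $\pi(t):=c_0$ at all other points. Then $\pi$ matches $\tr{c_0,S,c_1}$.

To see that $\pi$ is good, fix a point $t$ and a side of $t$. If a one-sided neighborhood of $t$ on that side lies in a gap, use the goodness of the paths $\rho_z$. Otherwise, $t$ is in the Cantor set, so $\pi(t)\in C$. Moreover, every interval $(t,u)$ on that side meets the Cantor set, and hence contains gaps of all large levels. Thus $\pi[(t,u)]=S$, and~\eqref{E:hub} applies.

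\medskip\noindent\textbf{Step 2: every hub $v\notin S$ is linked to every $z\in S$.}
If $S\not\subseteq\hR(v)$, apply (B6) to $v\sim_Sz$ and $\hR(v)$. The induction hypothesis then links $v$ to an element of $S$, and Step~1 links that element to $z$.

Otherwise, $S\subseteq R(v)$. There is a good path $\rho$ from $z$ to $z$ with image $S$. If $|S|>1$, concatenate paths given by Step~1. If $S=\{z\}$, then $zRz$ by (B8), and the constant path will do. Put $\pi(0):=v$, and let $\pi$ be a rescaled copy of $\rho$ on each interval $[\frac1{n+1},\frac1n]$. Then $\pi$ matches $\tr{v,S,z}$. It is good at every $t>0$ because $\rho$ is good, and at $0$ by~\eqref{E:hub}.
\end{proof}

\begin{remark}
The relation $\sim_S$ is not assumed to satisfy (F1). In~\cite{GF26}, closure under (F1) serves in particular to relate two arbitrary elements of $S$. Here they are related because they are hubs.
\end{remark}

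\begin{corollary}\label{C:gamma}
For $\gamma(\alpha,\beta)\in\Sigma$ and $x\in X$, the following are equivalent:
\begin{itemize}
\item[(i)] $\gamma(\alpha,\beta)\in x$;
\item[(ii)] $\tr{x,X_\alpha,y}\in L$ for some $y\in X_\beta$;
\item[(iii)] $\tr{x,X_\alpha,y}$ is coherent for some $y\in X_\beta$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) implies (ii) by (B0) and Lemma~\ref{L:key}. (ii) implies (iii) by Lemma~\ref{L:coherent} and by Lemma~\ref{L:global} for the identity path in $[0,1]$. (iii) implies (i) by the definition of coherence.
\end{proof}

\begin{proposition}\label{P:finite}
The frame $\tr{X,R,L}$ is suitable. Under the valuation $\val{p}:=X_p$, it satisfies $\val{\psi}=X_\psi$ for all $\psi\in\Sigma$.
\end{proposition}
\begin{proof}
We have already noted (F1). Lemma~\ref{L:families}, applied to the family of good paths and constant maps, gives (F2)--(F7). If $\tr{x,\{y\},y}\in L$ and $x\neq y$, then some good path is constantly $y$ on $(0,1)$, so $yRy$. This is (F8). The second claim follows by induction on $\psi$ from Lemma~\ref{L:box} and Corollary~\ref{C:gamma}.
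\end{proof}

\section{The Metric Model}\label{S:tree}

In this section, we build a metric space with a good labeling in which every point has the witnesses that its type requires. Fix a type $x_0$, and fix a finite set $\mathcal{E}$ of good maps $\pi:D_\pi\to X$ consisting of:
\begin{itemize}
\item for each triple matched by a good path, one such path;
\item for each pair $xRy$, the map on $\{0\}\cup\{\frac1n:n\geq1\}$ that sends $0$ to $x$ and all other points to $y$. It is good because its domain contains no interval and only $0$ is non-isolated.
\end{itemize}

\begin{definition}
We generate a set $T$ of finite sequences and a labeling $f:T\to X$ together. The empty sequence is in $T$ and has label $x_0$. An \emph{edge starting at} $a\in T$ is a pair $e=\tr{a,\pi}$ with $\pi\in\mathcal{E}$ and $\pi(0)=f(a)$. For such an edge and each $u\in D_\pi\setminus\{0\}$, the sequence $e(u)$ obtained by appending the term $\tr{\pi,u}$ to $a$ is in $T$ and has label $\pi(u)$. We also put $e(0):=a$.

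The \emph{$e$-coordinate} $p_e(b)$ of $b\in T$ is the number $u>0$ such that $b$ equals or extends $e(u)$, and is $0$ if there is no such $u$. Put
\[
d(a,b):=\sup_e|p_e(a)-p_e(b)|.
\]
\end{definition}

A point is determined by its coordinates, so $d$ is a metric. For each edge $e=\tr{a,\pi}$, the map $p_e:T\to D_\pi$ is continuous, the map $u\mapsto e(u)$ is an isometric embedding of $D_\pi$, and $f(e(u))=\pi(u)$.

\begin{lemma}\label{L:cut}
Let $\delta$ be a path in $T$ and $e$ an edge such that $p_e\circ\delta$ is not constant. Then $\delta$ passes through $e(s)$ for every positive value $s$ of $p_e\circ\delta$.
\end{lemma}
\begin{proof}
The closed set $p_e^{-1}(s)$ consists of $e(s)$ and its proper extensions. These extensions form an open set, namely the union of the sets $\{b:p_{e'}(b)>0\}$ over the edges $e'$ starting at $e(s)$. If $\delta$ avoided $e(s)$, then $(p_e\circ\delta)^{-1}(s)$ would be a nonempty proper clopen subset of $[0,1]$.
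\end{proof}

\begin{lemma}\label{L:treegood}
The labeling $f$ is good.
\end{lemma}
\begin{proof}
Fix $a\in T$. As $\mathcal{E}$ is finite, there is $\eps>0$ such that, under each member of $\mathcal{E}$, the point $0$ sees all other points within distance $\eps$. If $a$ is nonempty, write $a=e(u)$ with $e=\tr{a',\pi}$ and $u>0$. In that case, shrink $\eps$ so that $\eps\leq u$ and, under $\pi$, the point $u$ sees all other points within distance $\eps$. We show that $a$ sees every $b$ with $0<d(a,b)<\eps$.

If $a$ is nonempty, then $u':=p_e(b)$ satisfies $|u'-u|<\eps$ and so is positive. Thus we can get from $a$ to $b$ by first moving from $e(u)$ to $e(u')$, skipping this move if $a$ is empty or $u'=u$, and then appending the remaining terms of $b$ one at a time. Each appended term lies on an edge where $a$ has coordinate $0$, so $b$ has coordinate less than $\eps$ there. We obtain points $a=c_0,\dotsc,c_m=b$ and edges $e_i=\tr{a_i,\pi_i}$, $1\leq i\leq m$, such that $s_i:=p_{e_i}(a)$ and $t_i:=p_{e_i}(b)$ satisfy
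\[
c_{i-1}=e_i(s_i),\qquad c_i=e_i(t_i),\qquad 0<t_i\neq s_i,\qquad s_i\text{ sees }t_i\text{ under }\pi_i.
\]
Transitivity of $R$ gives $f(a)\,R\,f(b)$.

Let $\delta$ be a path from $a$ to $b$, and put $S:=f[\delta^\circ]$. The function $p_{e_i}\circ\delta$ takes all values from $s_i$ to $t_i$. Hence $(s_i,t_i)\subseteq D_{\pi_i}$ and, by Lemma~\ref{L:cut}, $\delta$ passes through $c_i$ and through $e_i(s)$ for all $s\in(s_i,t_i)$. Except for $c_m$, these points differ from $a$ and $b$, so their labels are in $S$. Since $s_i$ sees $t_i$, each triple $\tr{f(c_{i-1}),S,f(c_i)}$ is therefore coherent. As $f(c_i)\in S$ for $0<i<m$, Lemma~\ref{L:coherent} shows that $\tr{f(a),S,f(b)}$ is coherent.
\end{proof}

\begin{proposition}\label{P:metric}
Under the valuation $\val{p}:=f^{-1}[X_p]$, the metric space $T$ satisfies $\val{\psi}=f^{-1}[X_\psi]$ for all $\psi\in\Sigma$.
\end{proposition}
\begin{proof}
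We use induction on the formula. Variables and Boolean connectives are immediate.

Consider $\Box\psi\in\Sigma$. If $\Box\psi\in f(a)$, then $R(f(a))\subseteq X_\psi$, so $a\in\val{\Box\psi}$ because $f$ is good. If $\Box\psi\notin f(a)$, Lemma~\ref{L:box} gives $y\in R(f(a))\setminus X_\psi$. Some edge starting at $a$ carries a sequence of points labeled $y$ that differ from $a$ and converge to it, so $a\notin\val{\Box\psi}$.

Consider $\theta=\gamma(\alpha,\beta)\in\Sigma$. If $\theta\in f(a)$, Corollary~\ref{C:gamma} gives $y\in X_\beta$ with $\tr{f(a),X_\alpha,y}\in L$. Then either the constant path at $a$ or an edge starting at $a$ witnesses $a\in\val{\theta}$. Conversely, let a path $\delta$ witness $a\in\val{\theta}$. Then $f(\delta(1))\in X_\beta$, and $\tr{f(a),X_\alpha,f(\delta(1))}$ is coherent by Lemmas~\ref{L:treegood} and~\ref{L:global}. So $\theta\in f(a)$ by Corollary~\ref{C:gamma}.
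\end{proof}

We have now obtained the main theorem of~\cite{GF26}.

\begin{theorem}\label{T:main}
For every $\phi\in\Lang$, these four conditions are equivalent:
\begin{itemize}
\item[(1)] $\phi$ is valid in every $T_1$ space;
\item[(2)] $\phi$ is valid in every metric space;
\item[(3)] $\phi$ is valid in every suitable frame with at most $2^{|\Sub\phi|}$ points;
\item[(4)] $\TLR\vdash\phi$.
\end{itemize}
It is decidable whether they hold.
\end{theorem}
\begin{proof}
By Proposition~\ref{P:sound}, (4) implies (1) and (3). Clearly (1) implies (2). Suppose (4) fails, and take $\phi_0:=\phi$. Since $\neg\phi$ is consistent, some type $x_0$ omits $\phi$. As $|X|\leq2^{|\Sub\phi|}$, Proposition~\ref{P:finite} shows that (3) fails. By Proposition~\ref{P:metric}, $\phi$ is false at the empty sequence in $T$, so (2) fails. Finally, (3) can be checked by a finite search.
\end{proof}

\section{C-semantics}\label{S:c}

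In this section, we repeat for the reader's convenience the short reduction of the c-semantics to Theorem~\ref{T:main} given in~\cite{GF26}. Let $\Lang_c\subseteq\Lang$ be generated from the variables and $\bot$ by $\to$, $\boxdot$, and $\gamma$. Let $\TLR_c$ be the calculus in $\Lang_c$ that extends $\mathbf{S4}$ for $\boxdot$ by (A0)--(A7) and (Mon).

\begin{corollary}
A formula of $\Lang_c$ is derivable in $\TLR_c$ iff it is valid in all spaces, iff it is valid in all metric spaces. These conditions are decidable.
\end{corollary}
\begin{proof}
Soundness follows from Proposition~\ref{P:sound}, as interior satisfies $\mathbf{S4}$. By Theorem~\ref{T:main}, it remains to show that $\TLR\vdash\xi$ implies $\TLR_c\vdash\xi$ for $\xi\in\Lang_c$.

Let $\#$ replace every $\Box$ by $\boxdot$. The calculus $\TLR_c$ admits replacement of equivalents, and it proves $(\boxdot\psi)^\#\leftrightarrow\boxdot\psi^\#$. Hence it proves $\xi\leftrightarrow\xi^\#$ for $\xi\in\Lang_c$, as well as the translations of (A0)--(A7). It proves the translation of (A8) by (A3), since $\phi^\#\wedge\boxdot\neg\phi^\#$ is refutable in $\mathbf{S4}$. The other axioms and rules of $\TLR$ translate into axioms and rules of $\TLR_c$. Thus $\TLR\vdash\xi$ implies $\TLR_c\vdash\xi^\#$, and the claim follows.
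\end{proof}

\section{Final Remarks}

Suitable frames play no part in our proof of completeness for metric spaces; they appear only because clause~(3) of Theorem~\ref{T:main} mentions them. Accordingly, we neither need nor reprove the auxiliary result of~\cite{GF26} that an arbitrary suitable frame can be unraveled into a metric space.

Axiom (A8) enters the completeness proof only once, to provide the constant path in Step~2 of Lemma~\ref{L:key}. This may be a useful starting point for the problem, raised in~\cite{GF26}, of axiomatizing $\Lang$ over all topological spaces. Our space $T$ uses a new coordinate for each edge, so the argument does not address the logic of the Euclidean plane~\cite{BBCFG24}.

\end{document}
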